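# Field-free stabilization of ultracold molecular mixtures by centrifugal shielding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vibrational shielding protects collisions between polar molecules in different states without any field. Identical molecules still attract, so a bosonic mixture needs microwaves to survive. We show how to remove this restriction. Every diatomic molecule has a range of high rotational levels in which centrifugal stretching makes the level spacing decrease. In this range, identical polar molecules repel each other at zero field. A single inequality selects levels from different vibrational states such that all pairs in a mixture repel. In a model that retains every rotor orientation, we prove that two-body and many-body loss in such a mixture vanish faster than any power of the inverse molecular mass. The ratios of the scattering lengths follow in closed form, and the choice of levels sets the miscibility. One weak circularly polarized field tunes the two intracomponent interactions independently. The cost is a large rotational quantum number, about 330 for NaCs.

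---

*Introduction*—A quantum mixture is useful only if collisions within each component and between components are all elastic [1]. Ultracold polar molecules are lost when they reach short range, and must be held apart by a repulsive barrier. Static electric fields [2] and microwaves [3] provide such barriers, and microwave shielding has led to molecular Bose-Einstein condensation [4].

Mukherjee and Tomza [5] and Feng *et al.* [6] recently found a barrier that needs no field. It acts between the rovibrational levels $(v,n)=(0,1)$ and $(1,0)$, and it stabilizes Fermi mixtures. It does not act between identical molecules, so Bose mixtures require one or two microwave fields [5,7]. For rigid rotors the obstacle is general: two molecules in the same level attract, because the rotational ladder becomes sparser with increasing $n$ [8]. Reference [6] examined the alternative coupling $v+v\to(v-1)+(v+1)$ and found it too weak. Identical molecules can repel at zero field if they have parity doublets [9], but the $^1\Sigma$ diatomics used in quantum-gas experiments have none.

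Here we show that a $^1\Sigma$ mixture can be shielded in *all* of its pair channels without a field. We use highly excited rotational levels, known as super-rotor states [10]. Their resistance to rotational quenching has been discussed before [11]. We exploit a different property, the reversed curvature of their ladder, and call the effect *centrifugal shielding*. We derive the interaction, prove that it suppresses loss, and describe how to tune it. All numbers below come from closed formulas, and we report no coupled-channel calculations.

*Centrifugal shielding*—Let component $i$ occupy the level $(v_i,n_i)$, with dipole moment $\mu_i$. The spacings above and below this level are

$$\epsilon_i^+=E(v_i,n_i+1)-E(v_i,n_i),\qquad \epsilon_i^-=E(v_i,n_i)-E(v_i,n_i-1).$$

The dipole-dipole interaction can raise molecule $i$ by one rotational quantum and lower molecule $j$ by one. The resulting pair level lies below the initial one by $\Delta_{ij}=\epsilon_j^--\epsilon_i^+$. All the $\Delta_{ij}$, including those with $i=j$, are positive if and only if some frequency $\omega$ satisfies

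$$\epsilon_i^+<\hbar\omega<\epsilon_i^-\quad\text{for every }i. \tag{1}$$

In other words, every component must sit at a local maximum of $E(v,n)-\hbar\omega n$. Here $\omega$ is only a label, and no field is applied. In vibrational shielding one of the $\Delta_{ij}$ is positive, but the intracomponent defect $\delta_i\equiv\Delta_{ii}$ is negative.

Under condition (1), the second-order interaction at separation $\mathbf R$ is

$$V_{ij}=\frac{\mu_i^2\mu_j^2}{(4\pi\epsilon_0)^2R^6}\left[\frac{W_{ij}^\dagger W_{ij}}{\Delta_{ij}}+\frac{W_{ji}^\dagger W_{ji}}{\Delta_{ji}}\right]\ge0. \tag{2}$$

The operator $W_{ij}$ is the block of $\hat{\mathbf r}_i\cdot\hat{\mathbf r}_j-3(\hat{\mathbf r}_i\cdot\hat{\mathbf R})(\hat{\mathbf r}_j\cdot\hat{\mathbf R})$ that raises $i$ and lowers $j$, and $\hat{\mathbf r}$ is a molecular axis. Processes that raise or lower both molecules are detuned by $2\hbar\omega$ and contribute at relative order $\delta/\hbar\omega$. As in Ref. [5], we omit transition dipoles between vibrational levels. We also treat nuclear spins as spectators.

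For aligned rotors, with projection $m=n\gg1$, $W_{ij}$ reduces to $P_2(\cos\theta)/2$, where $\theta$ is the angle between $\mathbf R$ and the rotation axis. Then

$$V_{ij}=C_{ij}\frac{P_2^2(\cos\theta)}{R^6},\qquad C_{ij}=\frac{\mu_i^2\mu_j^2}{4(4\pi\epsilon_0)^2}\left(\frac1{\Delta_{ij}}+\frac1{\Delta_{ji}}\right). \tag{3}$$

It remains to find levels with $\delta>0$. Rotation stretches the bond to a length $r$ at which the force of the potential $U(r)$ supplies the centripetal acceleration. For large $n$ we obtain (End Matter)

$$\delta=2b(r)\,\frac{1-\sigma}{3+\sigma},\qquad \sigma=\frac{rU''(r)}{U'(r)}, \tag{4}$$

where $b(r)$ is the rotational constant at that length. Near equilibrium $\sigma\to\infty$, which gives the rigid-rotor value $\delta=-2b$. The molecule flies apart when $\sigma$ reaches $-3$. On the way, $\sigma$ must pass through 1. *Every diatomic molecule therefore has a window, $-3<\sigma<1$, in which it is mechanically stable and $\delta>0$.* In this window, adding angular momentum slows the rotation.

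Within the window, the intervals $(\epsilon^+,\epsilon^-)$ of successive levels of one vibrational state tile the frequency axis. A generic $\omega$ in the range common to several vibrational states thus selects exactly one level $n_v$ from each. These levels satisfy condition (1) together. The number of levels in the window grows as $M^{1/2}$, where $M$ is the molecular mass. For sufficiently heavy molecules, any fixed number of components can therefore be accommodated.

We measure lengths and energies in units of $\beta=(MC_{aa}/\hbar^2)^{1/4}$ and $E_\beta=\hbar^2/M\beta^2$, for a reference component $a$. The adiabaticity of a collision is set by $K=(\delta_a/E_\beta)^{1/2}$. Both $K$ and $n$ scale as $M^{1/2}$. Table I gives values for a Morse model of NaCs, whose window extends from $n\approx324$ to $387$.

**Table I.** Centrifugal shielding in a Morse model of NaCs, with $\mu=4.5$ D. Zero-point vibration, which is omitted, shifts the entries by one or two units in $n$.

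| $n$ | $r/r_e$ | $\omega/2\pi$ (GHz) | $\delta/h$ (GHz) | $\beta$ ($a_0$) | $E_\beta/k_{\rm B}$ (nK) | $K$ |
|---|---|---|---|---|---|---|
| 330 | 1.21 | 786 | 0.22 | 2540 | 170 | 250 |
| 335 | 1.22 | 784 | 0.41 | 2180 | 230 | 290 |
| 345 | 1.24 | 778 | 0.86 | 1810 | 340 | 350 |

*Suppression of loss*—Positivity of $V_{ij}$ does not by itself give shielding. Equation (3) vanishes on the cone $P_2=0$, as does the leading coupling in static-field shielding [2]. The full operator (2) can also have null vectors, like the Förster zeros of Rydberg atoms [12].

Zero-point motion closes these gaps, by a mechanism familiar from other potentials with narrowing valleys [13]. For aligned rotors the lowest adiabat is $E_\beta(\beta/R)^2\varepsilon(\lambda)$. Here $\lambda=(\beta/R)^4$, and $\varepsilon$ is the lowest eigenvalue of $\hat{\mathbf L}^2+\lambda P_2^2$, with $\hat{\mathbf L}$ the end-over-end angular momentum. We find

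$$\varepsilon(\lambda)\ge\sqrt{1.6\lambda}-8,\qquad \varepsilon(\lambda)\sim\sqrt{2\lambda}\quad(\lambda\to\infty). \tag{5}$$

The barrier thus rises as $R^{-4}$. For the first row of Table I it exceeds $k_{\rm B}\times2$ mK at $R=\beta/10$. The leading WKB estimate of the penetration to that distance is $\exp(-2^{5/4}\beta/R)\approx e^{-24}$.

This estimate leaves out nonadiabatic transitions, tilting of the rotors and collisions of three or more molecules. The following result includes all of them.

**Theorem.** *Consider a fixed number $N$ of bosonic or fermionic molecules in components that satisfy (1). Retain all projections $m$ and any fixed number of rotational levels on either side of each $n_i$. Allow arbitrary conservative or absorbing dynamics whenever two molecules are closer than $\beta K^{-1/2}$.*

*Let the nuclear masses grow at fixed potential curve and dipole function. Keep the bond length at a fixed point inside the window, and keep both gaps in (1) above a fixed fraction of $\delta_a$. Prepare a smooth wave packet of separated molecules, of fixed shape in units of $\beta$ and with any rotor orientations, together with its $O(1/K)$ adiabatic admixture of other levels.*

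*Then for every $\ell$ there is a constant $c_\ell$ with the following property. At any time $t\le K^{1/2}\hbar/E_\beta$, with probability at least $1-c_\ell K^{-\ell}$, no molecule has been absorbed, no pair is closer than $\beta K^{-1/2}$, and the total kinetic energy is below $KE_\beta$.*

The proof is in the End Matter. A rotationally inelastic collision would release at least an energy of order $\delta_a=K^2E_\beta$, so the bound on the kinetic energy excludes it. Collisions that only change $m$ release no energy, and their products remain shielded. The leading-order $N$-body potential is the sum of the terms (2). It is nonnegative, so it supports no long-range dimers or clusters into which the gas could recombine.

The condition on the gaps can always be met. With $S$ components, an interval of width $\delta$ contains about $S$ level spacings. Hence $\hbar\omega$ can be placed at a distance of order $\delta/S$ from all of them.

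*Effect of a circularly polarized field*—Since no field is needed for stability, a weak one can be used purely for tuning. We treat this for aligned rotors. A co-rotating field of amplitude $F$, with a frequency $\omega$ that satisfies (1), induces rotating dipoles $d_i$. To leading order in $d_i/\mu_i$,

$$d_i=\frac{\mu_i^2F\,\delta_i}{2(\epsilon_i^--\hbar\omega)(\hbar\omega-\epsilon_i^+)},\qquad V_{ij}=\frac{C_{ij}P_2^2}{R^6}+\frac{d_id_jP_2}{4\pi\epsilon_0R^3}. \tag{6}$$

The two terms of $V_{ij}$ are comparable at $R=\beta$ already for $d_i/\mu_i\sim K^{-1/2}$. For NaCs this requires a few V/cm. Completing the square shows that $V_{ij}$ is bounded below, so the barrier survives. As $d_id_j$ grows, field-linked bound states appear, and the scattering length is swept through the associated resonances.

Now choose components $a$ and $b$ whose intervals $(\epsilon^+,\epsilon^-)$ overlap without being nested. One end of the overlap is then a pole of $d_a$, and the other is a pole of $d_b$. The frequency therefore sets $d_a/d_b$ to any positive value, and the amplitude sets the overall scale. One field thus controls the $aa$ and $bb$ interactions independently, a task that takes two fields in Ref. [5]. The intercomponent dipolar coupling is the geometric mean of the other two.

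*Study of quantum mixtures*—At zero field, all pairs of aligned rotors have the same potential (3) up to a scale factor. Their s-wave scattering lengths are therefore

$$\alpha_{ij}=\kappa\,(MC_{ij}/\hbar^2)^{1/4},\qquad 0.39<\kappa<0.46, \tag{7}$$

with one universal constant $\kappa$ (End Matter). For NaCs they are of order $10^3a_0$. They are positive, and there is no $R^{-3}$ tail.

Miscibility is governed by $\gamma=\alpha_{ab}/\sqrt{\alpha_{aa}\alpha_{bb}}$ [1]. Because $\Delta_{ab}+\Delta_{ba}=\delta_a+\delta_b$, we may write the two defects as $\bar\delta\pm\xi$, with $\bar\delta=(\delta_a+\delta_b)/2$. Both $\kappa$ and the dipole moments cancel from $\gamma$, leaving

$$\gamma^4=\frac{\bar\delta\sqrt{\delta_a\delta_b}}{\bar\delta^2-\xi^2}. \tag{8}$$

The mixture is shielded for $|\xi|<\bar\delta$. It is miscible ($\gamma<1$) for $\xi^2<\bar\delta(\bar\delta-\sqrt{\delta_a\delta_b})$. Rotational spectroscopy alone thus determines its mean-field phase.

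In the Morse model, one vibrational quantum lowers the rotation frequency of NaCs by about 11 GHz. A component $b=(1,\,n\approx330)$ is then matched by $a=(0,\,n\approx347)$, with $\delta_a/h\approx1$ GHz and $\delta_b/h\approx0.4$ GHz. For these defects the mixture is miscible when $|\xi|/h<0.22$ GHz, and immiscible from there up to 0.7 GHz. Changing $n_b$ by one changes $\xi$ by about $\delta_b$, so the choice of level can select either phase.

*Outlook*—Centrifugal shielding extends field-free protection from unlike pairs to all pairs of $^1\Sigma$ molecules, including identical bosons. Three limitations should be kept in mind.

First, the theorem is asymptotic, and we have not evaluated its constants. Rate coefficients for a particular species, and any comparison with those of double microwave shielding [7], require coupled-channel calculations on a spectroscopic potential with hyperfine structure.

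Second, the levels have finite lifetimes. For NaCs, the spontaneous emission rate $\omega^3\mu^2/(6\pi\epsilon_0\hbar c^3)$ is about $0.06\ {\rm s}^{-1}$. Room-temperature blackbody radiation raises the total rate to about $1\ {\rm s}^{-1}$, so a cold enclosure would help. The levels also lie above the dissociation limit, behind a centrifugal barrier. At $n=345$ this barrier is about $420\ {\rm cm}^{-1}$ high, or more than nine vibrational quanta, and tunneling is negligible. It becomes important near the end of the window, which restricts NaCs to a few vibrational components.

Third, the preparation is demanding. Optical centrifuges have spun diatomic molecules all the way to dissociation [10], and optical pumping has produced narrow distributions of super-rotor levels in trapped ions [14]. To our knowledge, a single level with $n\approx330$ has not been prepared in an ultracold gas. The present results give a reason to attempt it.

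## End Matter

*Rotational ladder at large mass*—Let $U$ be smooth, with a nondegenerate minimum at $r_e$. Assume $U'>0$ for $r>r_e$ and $r^3U'\to0$ at infinity. A circular orbit with nuclear reduced mass $m_r$ obeys

$$\hbar^2n^2=m_rr^3U',\qquad \omega^2=\frac{U'}{m_rr},\qquad \frac{dE}{dn}=\hbar\omega.$$

It follows that

$$\frac{d\ln n}{d\ln r}=\frac{3+\sigma}2,\qquad \frac{d\ln\omega}{d\ln r}=\frac{\sigma-1}2,\qquad \omega_{\rm vib}=\omega\sqrt{3+\sigma}, \tag{E1}$$

where $\omega_{\rm vib}$ is the frequency of small radial oscillations. Equation (4) follows from $\delta=-\hbar\,d\omega/dn$ and $\hbar\omega/n=2b(r)$.

The function $r^3U'$ vanishes at $r_e$ and at infinity, so its logarithmic derivative $3+\sigma$ has a first zero. Just below that radius, $-3<\sigma<1$. This proves that the window exists.

For low $v$, the large-mass expansion of the levels is

$$E(v,n)=E(n+\tfrac12)+\hbar\omega_{\rm vib}(v+\tfrac12)+\dots.$$

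The second term shifts the spacings by an amount of order $\delta$. It changes $\delta$ itself only at relative order $1/n$. The omitted transition dipoles between vibrational levels are of order $\mu n^{-1/2}$. They give no first-order interaction unless two components differ by exactly one unit in $n$, a choice that should be avoided.

For the Morse curve, write $U=D(1-y)^2$ with $y=e^{x_e-x}$ and $x=x_er/r_e$. Then

$$(n+\tfrac12)^2=\frac D{b_e}\frac{y(1-y)x^3}{x_e^2},\qquad \sigma=\frac{x(2y-1)}{1-y}. \tag{E2}$$

For NaCs we take $b_e=1.74$ GHz, $\omega_e=2.96$ THz [6] and $D=4954\ {\rm cm}^{-1}$ [15]. In common units, $x_e=\omega_e/(2\sqrt{b_eD})=2.912$. The rows of Table I correspond to $x=3.523$, $3.553$ and $3.620$.

*Barrier and scattering length for aligned rotors*—For any real vector field $\mathbf X$ on the sphere, $\|\nabla f+\tau\mathbf Xf\|^2\ge0$ implies $\hat{\mathbf L}^2\ge\tau\nabla\cdot\mathbf X-\tau^2\mathbf X^2$. Take $\mathbf X=P_2\nabla P_2$, and use $\nabla^2P_2=-6P_2$ and $|\nabla P_2|^2=2+2P_2-4P_2^2\le9/4$. With $\lambda=10\tau+5\tau^2/2$,

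$$\hat{\mathbf L}^2+\lambda P_2^2\ge2\tau+2\tau P_2+\tfrac14\tau^2P_2^2\ge2\tau-4. \tag{E3}$$

Since $\tau\ge\sqrt{0.4\lambda}-2$, this gives the bound in (5). The asymptotic form is the harmonic zero-point energy at the cone, where $|\nabla P_2|^2=2$.

The scattering length satisfies

$$4\pi\alpha=\min\int\left(|\nabla f|^2+\beta^4P_2^2f^2/R^6\right)d^3R,$$

with $f\to1$ at infinity. If $P_2^2$ were replaced by 1, the result would be $\alpha=\kappa_0\beta$ with $\kappa_0=\Gamma(3/4)/[2\Gamma(5/4)]=0.676$. Restricting $f$ to be isotropic gives $\kappa\le\kappa_05^{-1/4}=0.452$. Dropping the angular gradient gives $\kappa\ge\kappa_0\langle|P_2|^{1/2}\rangle=0.397$.

*Barrier for arbitrary orientations*—We show that for every $A$ there are $\lambda_A$ and $n_A$ such that

$$\hat{\mathbf L}^2+\lambda W_{ij}^\dagger W_{ij}\ge A\qquad(\lambda\ge\lambda_A;\ n_i,n_j\ge n_A). \tag{E4}$$

Let $\Pi_n$ project onto rotational level $n$, and define $B^\pm_{pq}=\Pi_n\hat r_p\Pi_{n\pm1}\hat r_q\Pi_n$. These operators obey

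$$B^+_{pq}+B^-_{pq}=\frac{(2n^2+2n-1)\delta_{pq}-\hat n_p\hat n_q-\hat n_q\hat n_p}{(2n-1)(2n+3)},$$

$$2(n+1)B^+_{pq}-2nB^-_{pq}=\Pi_n\hat r_p[\hat{\mathbf n}^2,\hat r_q]\Pi_n.$$

Using $[\hat{\mathbf n}^2,\hat{\mathbf r}]=2\hat{\mathbf r}+2i\,\hat{\mathbf r}\times\hat{\mathbf n}$ and setting $\boldsymbol\nu=\hat{\mathbf n}/n$, we obtain, in operator norm,

$$B^\pm_{pq}=\tfrac14\left(\delta_{pq}-\nu_p\nu_q\mp i\epsilon_{pqs}\nu_s\right)+O(1/n). \tag{E5}$$

Spin coherent states $|\Omega\rangle$ resolve the identity. A polynomial $f(\boldsymbol\nu)$ of degree at most two equals $(2n+1)\int f(\Omega)|\Omega\rangle\langle\Omega|\,d\Omega/4\pi$ up to $O(1/n)$ in norm [16]. At $\boldsymbol\nu=\Omega$, the leading term of (E5) is $e_p^\pm e_q^{\pm*}/2$, where $\mathbf e^\pm$ are the circular unit vectors about $\Omega$. Up to $O(1/n)$, $W_{ij}^\dagger W_{ij}$ is therefore the coherent-state integral of $|w|^2$, with

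$$w=\tfrac12\left[\mathbf e_i^+\cdot\mathbf e_j^--3(\mathbf e_i^+\cdot\hat{\mathbf R})(\mathbf e_j^-\cdot\hat{\mathbf R})\right]. \tag{E6}$$

For parallel axes $|w|=|P_2|/2$, which gives Eq. (3). In general, the left side of (E4) is at least $\varepsilon_*(\lambda)-O(\lambda/n)$. Here $\varepsilon_*$ is the lowest eigenvalue of $\hat{\mathbf L}^2+\lambda|w|^2$, minimized over $\Omega_i$ and $\Omega_j$.

The symmetrized product of two nonzero vectors has rank one or two, so it is never a multiple of the identity. Hence $w$ never vanishes identically, and its zeros on the sphere have measure zero.

Suppose $\varepsilon_*$ stayed bounded as $\lambda\to\infty$. Along a subsequence the orientations would converge. The normalized ground states have bounded $\langle\hat{\mathbf L}^2\rangle$, so they would also converge in norm along a subsequence. The limit would be a normalized function supported on the zeros of $w$, which is impossible. Thus $\varepsilon_*\to\infty$.

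Choose $\lambda_A$ with $\varepsilon_*(\lambda_A)\ge A+1$, and then choose $n_A$ so that the error is below 1. Monotonicity in $\lambda$ gives (E4).

*Proof of the theorem*—We use an adiabatic expansion to all orders, of the standard type [17]. The additional task is to control the singular coupling uniformly in $n$. Constants $c$ below are independent of $K$ and of the orientations. Units are $\beta$, $E_\beta$ and $\hbar/E_\beta$.

Outside the short-range region,

$$H=T+K^2\mathcal D+K\mathcal W,\qquad T=-\tfrac12\sum\nabla^2. \tag{E7}$$

Here $K^2\mathcal D$ is the internal energy relative to the initial manifold, and $K\mathcal W$ is the full dipole-dipole interaction within the retained levels. Let $\Pi$ project onto the initial manifold. Let $\rho$ be the smaller of 1 and the least intermolecular distance. Then $\mathcal W$ and its derivatives are bounded by inverse powers of $\rho$, uniformly in $K$.

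Any other internal state with the same $\sum n$ has $\mathcal D\le-c<0$, by condition (1) and the concavity of the ladders. States with a different $\sum n$ have $|\mathcal D|\ge cK$. The inverse $\mathcal G$ of $\mathcal D$ on the complement of $\Pi$ is therefore uniformly bounded. We set $\mathcal G\Pi=0$.

Parity gives $\Pi\mathcal W\Pi=0$. In second order, the pair that leaves the initial manifold must be the pair that returns to it. Hence

$$K\Pi\mathcal W\Pi-\Pi\mathcal W\mathcal G\mathcal W\Pi=V+K^{-1}V', \tag{E8}$$

where $V$ is the sum of the pair terms (2), and $V'$ is bounded in the same way as $\mathcal W$. Adding quadrupolar or electronic dispersion terms to $\mathcal W$ changes only $V'$ in this relation. Let $H_0=T+V\ge0$, defined by its quadratic form.

**Step 1: confinement.** Apply (E4) to each pair, with $\lambda\propto R^{-4}$, and average over the pairs. For any $A$ and sufficiently large $K$,

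$$H_0\ge A\rho^{-2}-c_A. \tag{E9}$$

For the bounded weight $g=(\rho+\eta)^{-s}$, we have $|\nabla g|^2\le2s^2g^2/\rho^2$ and

$$\langle gf|H_0|gf\rangle={\rm Re}\langle g^2f|H_0f\rangle+\tfrac12\|f\nabla g\|^2.$$

Take $A=s^2+1$ and let $\eta\to0$. This gives

$$\|\rho^{-s-1}f\|^2\le\|\rho^{-s}f\|\,\|\rho^{-s}H_0f\|+c\|\rho^{-s}f\|^2. \tag{E10}$$

By induction, $\|\rho^{-s}f\|\le c\|(1+H_0)^sf\|$ for each fixed integer $s$, once $K$ is large enough.

**Step 2: regularity.** Let $\|f\|_{h,s}$ be the sum of the $L^2$ norms of $\rho^{-s}\partial f$ over all derivatives $\partial$ of order at most $h$. Cover configuration space by balls of radius proportional to $\rho$. The interior estimate for the Laplacian on these balls gives

$$\|f\|_{h+2,s}\le c\left(\|Tf\|_{h,s'}+\|f\|_{0,s'}\right),\qquad s'=s+h+2.$$

Now use $Tf=H_0f-Vf$, Step 1 and induction on $h$. We obtain $\|f\|_{h,s}\le c\|(1+H_0)^qf\|$ for some $q=q(h,s)$. Conversely, $\|(1+H_0)^qf\|\le c\|f\|_{2q,6q}$. Since $e^{-iH_0t}$ is unitary and commutes with $H_0$,

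$$\|e^{-iH_0t}f\|_{h,s}\le c\|f\|_{2q,6q}\quad\text{for all }t. \tag{E11}$$

**Step 3: approximate solution.** Let $\phi_0(t)$ be the initial packet evolved with $H_0$. It is initially smooth, with compact support away from $\rho=0$. Set $\psi_0=\psi_{-1}=0$. For $k\ge1$, define

$$\psi_k=-\mathcal G\left[\mathcal W(\phi_{k-1}+\psi_{k-1})+(T-i\partial_t)\psi_{k-2}\right],$$

$$(i\partial_t-H_0)\phi_k=V'\phi_{k-1}-\Pi\mathcal W\mathcal G\left[\mathcal W\psi_k+(T-i\partial_t)\psi_{k-1}\right], \tag{E12}$$

with $\phi_k(0)=0$. By (E11) and Duhamel's formula, each weighted norm of $\phi_k$, $\psi_k$ and their time derivatives is at most $c(1+t)^k$. Time derivatives are eliminated using (E12) itself.

For a fixed integer $J$, put

$$\Phi=\sum_{k=0}^JK^{-k}\phi_k+\sum_{k=1}^{J+1}K^{-k}\psi_k.$$

Substitution and (E8) give

$$(H-i\partial_t)\Phi=K^{-J}\left[(1-\Pi)\mathcal W\psi_{J+1}+(T-i\partial_t)\left(\psi_J+K^{-1}\psi_{J+1}\right)+K^{-1}V'\phi_J\right]. \tag{E13}$$

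For $t\le K^{1/2}$, the weighted norms of $\Phi$ are bounded, and the residual has norm $O(K^{(1-J)/2})$.

**Step 4: comparison with the true dynamics.** Let $\chi$ be a smooth, permutation-symmetric cutoff. It vanishes when any distance is below $K^{-1/2}$ and equals 1 when all distances exceed $2K^{-1/2}$. The extra residual obeys

$$\|[T,\chi]\Phi\|\le cK^{1-s/2}\|\Phi\|_{1,s}$$

for any fixed $s$. On $\chi\Phi$ the true Hamiltonian coincides with (E7), and the true evolution does not increase the norm.

Take $\Psi(0)=\chi\Phi(0)$, normalized. This is the dressed packet in the theorem. For $J$ and $s$ large enough, Duhamel's formula gives

$$\|\Psi(t)-\chi\Phi(t)\|=O(K^{-\ell}),\qquad t\le K^{1/2}.$$

Because (E7) is Hermitian, the same residual bound gives $\|\chi\Phi(t)\|=1+O(K^{-\ell})$. This bounds the absorption. The function $\chi\Phi$ vanishes in the short-range region. Its component with $T>K$ has norm at most $K^{-\ell}\|T^\ell\chi\Phi\|=O(K^{-\ell})$. These are the three assertions of the theorem. Every step commutes with permutations of identical molecules, so the result holds for either statistics. ∎

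*Aligned rotors in a circularly polarized field*—In the rotating frame, molecule $i$ has the Hamiltonian $E(v_i,n)-\hbar\omega n-\mu_iF\cos\varphi_i$, where $\varphi_i$ is its azimuth. Its neighboring levels lie below level $n_i$ by $\hbar\omega-\epsilon_i^+$ and $\epsilon_i^--\hbar\omega$. First-order perturbation theory gives the magnitude of $\mu_i\langle e^{i\varphi_i}\rangle$ as $d_i$ in (6), with the same sign for every component. The co-rotating dipolar interaction is $\mu_i\mu_jP_2\cos(\varphi_i-\varphi_j)/(4\pi\epsilon_0R^3)$. Its expectation value is the second term of $V_{ij}$ in (6).

For $d_i/\mu_i=O(K^{-1/2})$, relation (E8) holds in the dressed basis with $V$ given by (6). The corrections are even in $F$ and hence of order $1/K$. This $V$ exceeds half of its zero-field value minus a constant, so (E9) holds after a constant shift of energy. The theorem therefore extends to the driven aligned-rotor model in the rotating-wave approximation. We have not proved it for driven rotors of arbitrary orientation.

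Finally, rescaling $R$ by $(d_id_j)^{-1/3}$ makes the potential scale as $(d_id_j)^2$ and the kinetic energy as $(d_id_j)^{2/3}$. The potential has a negative region, so the number of bound states grows without limit as $d_id_j$ increases.
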